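# A short proof of the stable equivalence for hyperfocal abelian Frobenius blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Zhang and Zhou proved that if a block has an abelian hyperfocal subgroup $D$, and its hyperfocal inertial quotient $E$ acts freely on $D\setminus\{1\}$, then its hyperfocal subalgebra is stably equivalent of Morita type to $\mathcal O(D\rtimes E)$. We give a short proof. The local analysis is done on the source algebra, where the theory of nilpotent blocks applies directly. We then pass to the hyperfocal subalgebra by counting bimodule summands, using only its definition.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p$. Let $b$ be a block of a finite group $G$ over $\mathcal O$, with defect group $P$, source algebra $A=i\mathcal OGi$ and fusion system $\mathcal F$.

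The *hyperfocal subgroup* $D\trianglelefteq P$ is generated by the elements $x^{-1}\alpha(x)$, where $x\in Q\le P$ and $\alpha\in\operatorname{Aut}_{\mathcal F}(Q)$ has order prime to $p$. A *hyperfocal subalgebra* is a $P$-stable unital subalgebra $B$ of $A$ that contains the image of $D$ and satisfies
$$A=\bigoplus_{uD\in P/D}Bu .$$
Such subalgebras exist by Puig [P3, Theorem 1.8]. Put
$$N=\operatorname{Aut}_{\mathcal F}(D),\qquad E=O^p(N),\qquad L=D\rtimes E .$$

**Theorem** (Hu–Zhang–Zhou [HZZ, Theorems 1.1 and 5.14]). *Suppose that $D\neq1$ is abelian and that $E$ acts freely on $D\setminus\{1\}$. Then there is a stable equivalence of Morita type between $B$ and $\mathcal OL$. The same holds with $jBj$ in place of $B$, for every primitive idempotent $j$ of $B^D$ with $\operatorname{Br}_D(j)\ne0$.*

In [HZZ], $E$ is defined as the normal $p$-complement of $N_G(D_\delta)/C_G(D)$, where $\delta$ is the local point of $D$ on $A$. That quotient is $N$ (see Step 1 in §3), so its normal $p$-complement is our $E$.

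**Previous work.** The case $D=P$ is due to Puig [P2, 6.8]; see also [L, Theorem 10.5.1]. The only proof of the general case that I know is in [HZZ, §§3–5]. It determines the Brauer quotients of $jBj$ at all nontrivial subgroups of $D$, and the fusion occurring in the bimodule $jBj$. Its inputs include:

- the local theory of hyperfocal subalgebras in [P3];
- the Külshammer–Puig theory of extensions of nilpotent blocks;
- Watanabe's separability theorem [W];
- theorems on gluing, lifting and extending endopermutation modules.

**What is new.** The proof below invokes none of these results, and it does not compute $B(Q)$ or $(jBj)(Q)$ for any $1<Q<D$. Two observations replace that analysis.

1. After a twist, a corner of the *source algebra* is already a sum of invertible and free $\mathcal OD$-bimodules (Proposition 1). This property passes to direct summands.
2. The $|P:D|$ homogeneous components of this corner have equally many invertible summands. So the component coming from $B$ has exactly $|E|$ of them (Proposition 4).

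The one deep input is Puig's structure theorem for nilpotent blocks, which [HZZ] also uses. We do not treat the applications or the equivariance statements of [HZZ].

**Borrowed ideas.** The plan of twisting by an endopermutation module and then embedding $\mathcal OL$ is Puig's, and formula (7) is an inclusion–exclusion form of his gluing construction. The use of a local point of $D$ and the statement of Step 1 come from [HZZ]. Lemma 2 is a form of Green's indecomposability theorem, and Lemma 3 is a variant of [HZZ, Lemma 3.3]. The separability of $B$ is due to Watanabe. The last step of §5 is standard; compare [L, Proposition 4.14.12]. All of these are proved here.

## 2. Background and notation

We assume the hypotheses of the Theorem throughout. Since $|E|$ divides $|D|-1$, the group $E$ has order prime to $p$. Algebras and modules are free of finite rank over $\mathcal O$ or $k$. A bar denotes reduction to $k$. We write $\otimes_D$ for $\otimes_{\mathcal OD}$, and $M\mid M'$ if $M$ is isomorphic to a direct summand of $M'$.

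An interior $D$-algebra $C$ is *$D$-separable* if the multiplication map $\mu:C\otimes_DC\to C$ splits as a map of $C$-bimodules. Equivalently, some $z\in C\otimes_DC$ commutes with $C$ and satisfies $\mu(z)=1$. We call $z$ a *separability element*. Tensor products of interior algebras carry the diagonal structure.

### Standard facts

**(F1) The Brauer construction** [T, §§3, 11, 27, 28]. Let $C,C'$ be interior $D$-algebras with bases stable under $D$-conjugation, and let $Q,T\le D$. As $D$ is abelian, $C(Q)$ is an interior $D$-algebra. The $Q$-fixed basis elements give a basis of it. The map $C^D\to C(Q)^D$ is onto, and
$$C(Q)(T)\cong C(QT),\qquad (C\otimes C')(Q)\cong C(Q)\otimes C'(Q).$$

By a *local idempotent* of $C$ we mean a primitive idempotent $e$ of $C^D$ with $\operatorname{Br}_D(e)\neq0$. By idempotent lifting, $\operatorname{Br}_Q$ takes local idempotents to local idempotents. Two local idempotents are conjugate in $C^D$ if and only if their images are conjugate in $C(D)$. In that case their corners are isomorphic as interior algebras.

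An $\mathcal OD$-lattice $V$ is *endopermutation* if $\operatorname{End}(V)$ has a $D$-stable basis. This property passes to duals, tensor products and summands. For such $V$, the algebra $\operatorname{End}(V)(Q)$ is zero or a full matrix algebra. Direct summands of $\bar V$ lift to direct summands of $V$, by the surjectivity above with $Q=1$.

**(F2) Source algebras** [L, §6.4 and Theorem 8.7.1]. The algebra $A$ is $P$-separable, $A^P$ is local, and $A(P)\ne0$. There is a $P\times P$-stable basis of $A$ whose point stabilisers have the form $\{(\psi(x),x):x\in Q\}$ with $\psi\in\operatorname{Hom}_{\mathcal F}(Q,P)$. For $Q\le P$, the idempotent $\operatorname{Br}_Q(i)$ lies in a single block $b_Q$ of $kC_G(Q)$, and $(Q,b_Q)\le(P,b_P)$.

**(F3) Fusion** [AKO, §§I.4, I.7, IV.3]. The system $\mathcal F$ is saturated. If $Q$ is fully centralised, then $b_Q$ has defect group $C_P(Q)$ and fusion system $C_{\mathcal F}(Q)$. The hyperfocal subgroup is strongly closed, and an abelian strongly closed subgroup is normal in $\mathcal F$. Thus every $\mathcal F$-morphism on $Q$ extends to one on $QD$ that maps $D$ onto $D$.

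**(F4) Nilpotent blocks** [P1]. A block is nilpotent if all automorphism groups in its fusion system are $p$-groups. If such a block has defect group $R$, its source algebra over $\mathcal O$ is isomorphic as an interior $R$-algebra to $\operatorname{End}_{\mathcal O}(U)\otimes\mathcal OR$, for an endopermutation $\mathcal OR$-lattice $U$. In particular the block has one simple module.

**(F5)** The Sylow subgroups of a Frobenius complement are cyclic or generalised quaternion [Go, Theorem 10.3.1]. These groups have trivial Schur multiplier, so $H^2(E,k^\times)=0$.

### Bimodules

For $Q\le D$ and $\varphi\in N$, let $X(Q,\varphi)$ be the permutation $\mathcal OD$-bimodule on the cosets of
$$\Delta_\varphi Q=\{(\varphi(x),x):x\in Q\}\le D\times D .$$
It is indecomposable of rank $|D|\,|D:Q|$, and it is free if $Q=1$. We call a direct sum of such bimodules *admissible*. Summands of admissible bimodules are admissible, by the Krull–Schmidt theorem. By (F2) and (F3), $A$ is admissible.

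We call the pairwise non-isomorphic bimodules $X(D,\varphi)$ *invertible*. Let $t(M)$ be the number of invertible summands in a decomposition of $M$ into indecomposable $\mathcal OD$-bimodules. For admissible $M$ and $M'$,
$$t(M\otimes_DM')=t(M)\,t(M'). \tag{1}$$
Indeed, $X(D,\varphi)\otimes_DX(D,\psi)\cong X(D,\varphi\psi)$, while the point stabilisers of $X(Q,\varphi)\otimes_DX(T,\psi)$ have order at most $\min(|Q|,|T|)$.

Since $D\times D$ is abelian, the Brauer quotient of $X(Q,\varphi)$ at a subgroup of $D\times D$ is all of $\bar X(Q,\varphi)$ if that subgroup lies in $\Delta_\varphi Q$, and is zero otherwise.

A unit $a$ of an interior $D$-algebra $C$ *induces* $\varphi\in N$ if $ada^{-1}=\varphi(d)$ in $C$ for all $d\in D$. For such a unit, two observations are immediate.

- **(U1)** Left multiplication by $a$ turns a bimodule decomposition of $C$ into another one, replacing each $X(Q,\psi)$ by $X(Q,\varphi\psi)$.
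- **(U2)** If $e\in C^D$ is an idempotent and $c(aea^{-1})c^{-1}=e$ for some unit $c$ of $C^D$, then $cae$ is a unit of $eCe$ inducing $\varphi$.

## 3. Twisting the source algebra

The hyperfocal subalgebra plays no part in this section.

**Proposition 1.** *There is an endopermutation $\mathcal OD$-lattice $V$ of rank prime to $p$ such that $S=\operatorname{End}_{\mathcal O}(V)$ and $\tilde A=S\otimes A$ have the following properties.*

*(a) $S(D)=k$, every $\varphi\in N$ is induced by a unit $s_\varphi$ of $S$, and $\tilde A$ is admissible.*

*(b) For each local idempotent $e$ of $\tilde A$, every $\varphi\in N$ is induced by a unit of $e\tilde Ae$.*

*(c) For each such $e$, the $\mathcal OD$-bimodule $e\tilde Ae$ is the direct sum of $|E|\,|P:D|$ invertible bimodules and a free bimodule.*

*Proof.* **Step 1. The block $b_Q$ is nilpotent for $1\ne Q\le D$.**

As $D$ is strongly closed, we may assume that $Q$ is fully centralised. By (F3), a $p'$-automorphism of a subgroup $T$ in $C_{\mathcal F}(Q)$ extends to some $\alpha\in\operatorname{Aut}_{\mathcal F}(TD)$ fixing $Q$ pointwise. Replacing $\alpha$ by its $p'$-part, we may assume that it has order prime to $p$.

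Then $\alpha|_D$ lies in $E$ and fixes $Q\ne1$ pointwise, so $\alpha|_D=1$. For $x\in TD$, the definition of $D$ gives $\alpha(x)=xd$ with $d\in D$. Hence $\alpha^m(x)=xd^m$ for all $m$, which forces $d=1$. So $\alpha=1$, as required.

In particular $kC_G(D)b_D$ and its corner $A(D)$ each have one simple module. Fix a local idempotent $j$ of $A$ and put
$$A_0=jAj=j\mathcal OGj .$$
For $g\in N_G(D,b_D)$, the idempotents $j$ and $gjg^{-1}$ are conjugate in $(\mathcal OG)^D$, by (F1). So by (U2), every element of $N$ is induced by a unit of $A_0$.

This also shows that $N_G(D_\delta)=N_G(D,b_D)$ for the point $\delta$ containing $j$. The case $Q=D$ does not use the freeness hypothesis, so the identification made in §1 is not circular.

**Step 2. The local algebras.** We claim that for $1\neq Q\le D$ there are a $p$-group $R_Q\trianglerighteq D$ and an endopermutation $\mathcal OD$-lattice $V_Q$ such that, as interior $D$-algebras,
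$$A_0(Q)\cong S_Q\otimes kR_Q,\qquad\text{where } S_Q=\operatorname{End}_k(\bar V_Q). \tag{2}$$

Put $H=C_G(Q)$. Then $A_0(Q)$ is the corner of $kHb_Q$ at the local idempotent $\operatorname{Br}_Q(j)$. Every local pointed group on a block lies in a defect pointed group [T, §18]. So there are a defect group $R=R_Q\ge D$ of $b_Q$ and a source idempotent $l\in(kHb_Q)^R$ such that $lkHl$ contains a conjugate $j'$ of $\operatorname{Br}_Q(j)$ under the units of $(kH)^D$.

By (F4), we may identify $lkHl$ with $\operatorname{End}_k(\bar U)\otimes kR$. Modulo the nilpotent ideal $\operatorname{End}_k(\bar U)\otimes J(kR)$, the idempotent $j'$ is congruent to $f\otimes1$ for an idempotent $f\in\operatorname{End}_{kD}(\bar U)$. Hence $j'$ and $f\otimes 1$ are conjugate by a $D$-fixed unit. Lifting $f\bar U$ to a summand $V_Q$ of $\operatorname{Res}_D^RU$ gives (2).

To see that $D\trianglelefteq R$, let $(R,c)$ be the Brauer pair of $H$ determined by $l$. It contains $(D,b_D)$. This is also an inclusion of Brauer pairs of $G$, because the subgroups between $D$ and $R$ have the same centralisers in $H$ as in $G$. Choose $g\in G$ with ${}^g(R,c)\le(P,b_P)$. Strong closure gives ${}^gD=D\trianglelefteq{}^gR$, so $D\trianglelefteq R$. This proves the claim. Note also that, by (F3),
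$$|R_D|=|C_P(D)|. \tag{3}$$

By (2), $S_Q$ is the semisimple quotient of $A_0(Q)$, as an interior algebra. This has three consequences:
$$S_D=k, \tag{4}$$
$$S_Q(T)\cong S_{QT}\quad\text{for } T\le D, \tag{5}$$
$$S_Q\cong S_{\varphi(Q)}\ \text{ by an isomorphism sending each $d\in D$ to $\varphi(d)$, for }\varphi\in N. \tag{6}$$
Here (4) holds because $A_0(D)$ is local. For (5), take semisimple quotients in $A_0(QT)\cong S_Q(T)\otimes kC_{R_Q}(T)$. For (6), conjugate by a unit of $A_0$ inducing $\varphi$.

By (4) and (5), $\dim S_Q\equiv\dim S_Q(D)=1 \pmod p$. So each $V_Q$ has rank prime to $p$.

**Step 3. The lattice $V$.** Let $\mathcal Z$ be the set of subgroups of order $p$ in $D$. For $I\subseteq\mathcal Z$, let $\langle I\rangle$ be the subgroup generated by the members of $I$, and put $\epsilon(I)=(-1)^{|I|}$. An exponent $-1$ will denote the dual of a module. Correspondingly, for an interior algebra it denotes the opposite algebra, with $d$ acting as $d^{-1}$. Define
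$$V=\bigotimes_{\emptyset\ne I\subseteq\mathcal Z}V_{\langle I\rangle}^{\,\epsilon(I)} . \tag{7}$$
This is an endopermutation lattice of rank $n$ prime to $p$. After twisting it by a suitable power of its determinant character, we may assume that $D$ acts with determinant $1$. The twist does not change $\bar V$ or the interior algebras $S(Q)$. By (4) and (5), $S(D)=k$.

Let $1\ne Q\le D$, and choose $Z\in\mathcal Z$ with $Z\le Q$. Use (5), and pair each $I$ not containing $Z$ with $I\cup\{Z\}$. This gives
$$S(Q)\otimes S_Q\cong\bigotimes_{I\subseteq\mathcal Z}S_{Q\langle I\rangle}^{\,\epsilon(I)}\cong\operatorname{End}_k(W\otimes W^*), \tag{8}$$
where $W=\bigotimes_{I\not\ni Z}\bar V_{Q\langle I\rangle}$ has dimension prime to $p$.

**Step 4. Proof of (a).** Let $\varphi\in N$, and let $V'$ be $V$ with $d$ acting as $\varphi(d)$. Since $\varphi$ permutes the sets $I$ and preserves $\epsilon(I)$, (6) gives an isomorphism $\bar s:\bar V\to\bar V'$.

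As $p\nmid n$, the line $k\bar s$ is a direct summand of the $kD$-module $\operatorname{Hom}_k(\bar V,\bar V')$. It lifts to a summand $\mathcal Os$ of the endopermutation lattice $\operatorname{Hom}_{\mathcal O}(V,V')$. Thus $s\in S^\times$, and $\varphi(d)sd^{-1}=\lambda(d)s$ for a linear character $\lambda$ of $D$. Taking determinants gives $\lambda^n=1$, so $\lambda=1$. Put $s_\varphi=s$.

If $\Omega$ is a basis of $S$ stable under $D$-conjugation, then $s_\varphi\Omega$ is a basis stable under $\Delta_\varphi D$. Hence
$$S\otimes X(Q,\varphi)\cong\operatorname{Ind}_{\Delta_\varphi Q}^{D\times D}\operatorname{Res}_{\Delta_\varphi Q}S$$
is admissible. As $A$ is admissible, so is $\tilde A$.

**Step 5. Proof of (b) and (c).** The algebra $\tilde A(D)\cong A(D)$ has one simple module, so all local idempotents of $\tilde A$ are conjugate. We may therefore assume that $e\in S\otimes A_0$. Put $A'=e\tilde Ae$.

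The algebra $(S\otimes A_0)(D)\cong A_0(D)$ is local. So the local idempotents of $S\otimes A_0$ form one conjugacy class, and so do those of each $(S\otimes A_0)(Q)$. Every $\varphi\in N$ is induced by a unit of $S\otimes A_0$, so (U2) proves (b).

Let $1\ne Q\le D$. By (2) and (8),
$$(S\otimes A_0)(Q)\cong\operatorname{End}_k(W\otimes W^*)\otimes kR_Q .$$
Since $p\nmid\dim W$, there is a $kD$-linear projection $f$ of $W\otimes W^*$ onto a trivial summand $k$. The corner at $f\otimes1$ is $kR_Q$. So $f\otimes1$ is a local idempotent, and it is conjugate to $\operatorname{Br}_Q(e)$. Therefore
$$A'(Q)\cong kR_Q\quad\text{as interior $D$-algebras}. \tag{9}$$

Suppose that $X(Q,\varphi)\mid A'$ with $Q\ne1$. By (b) and (U1), $X(Q,1)\mid A'$. By (9), $\bar X(Q,1)\mid kR_Q$. Since $D\trianglelefteq R_Q$, every indecomposable summand of the $kD$-bimodule $kR_Q$ has dimension $|D|$. Hence $Q=D$. So every indecomposable summand of $A'$ is invertible or free.

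Finally, by (3) and (9), $X(D,1)$ has multiplicity $|C_P(D):D|$ in $A'$. By (b) and (U1), so has each $X(D,\varphi)$. By saturation, $\operatorname{Aut}_P(D)$ is a Sylow $p$-subgroup of $N$, so $|N|=|E|\,|P:C_P(D)|$. Thus
$$t(A')=|N|\,|C_P(D):D|=|E|\,|P:D|. \qquad\square$$

## 4. Descent to the hyperfocal subalgebra

We need two general lemmas.

**Lemma 2.** *Let $C$ be an $\mathcal O$-algebra graded by a finite $p$-group $\Gamma$. If $C_1$ is local, then so is $C$.*

*Proof.* One-sided inverses in $C$ are two-sided. So $x\in C_u$ is a non-unit if and only if $C_{u^{-1}}x\subseteq J(C_1)$, and the homogeneous non-units span a graded ideal $I$ with $I_1=J(C_1)$.

In a product of $m|\Gamma|$ homogeneous elements, some $m+1$ initial subproducts (counting the empty one) have the same degree. Hence $I^{m|\Gamma|}\subseteq CJ(C_1)^mC$, which lies in $J(\mathcal O)C$ for large $m$. So $I\subseteq J(C)$.

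In $C/I$ the identity component is $k$, and all nonzero homogeneous elements are units. Thus $C/I$ is a twisted group algebra of a $p$-group over $k$, and is therefore local. $\square$

**Lemma 3.** *Let $C$ be an admissible, $D$-separable interior $D$-algebra over $\mathcal O$, with local centre and with $C(D)\ne0$. Then $C$ has a local idempotent $e$ with the following properties.*

*(a) $CeC=C$, and $eCe$ is $D$-separable.*

*(b) Let $M$ be an indecomposable $C$-$\mathcal OD$-bimodule that is admissible as an $\mathcal OD$-bimodule and has $t(M)>0$. Then $M\cong Ce\otimes_DX$ for some invertible $X$.*

*Proof.* Let $\sum_\nu x_\nu\otimes y_\nu$ be a separability element. Write $1$ as a sum of orthogonal primitive idempotents $e$ of $C^D$. Each element
$$z_e=\sum_\nu x_\nu e\otimes ey_\nu\in Ce\otimes_DeC$$
commutes with $C$, and $\sum_e\mu(z_e)=1$ in the local ring $Z(C)$. So some $\mu(z_e)$ is a unit. For this $e$, multiplication
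$$Ce\otimes_DeC\longrightarrow C \tag{10}$$
is a split surjection of $C$-bimodules. Hence $CeC=C$. Multiplying (10) by $e$ on both sides completes the proof of (a).

Since $C(D)\ne0$, we have $t(C)>0$. By (1) and (10), $t(Ce)>0$. So the Brauer quotient of $Ce$ at some $\Delta_\varphi D$ is nonzero. It is a unital right module over $(eCe)(D)$, so $\operatorname{Br}_D(e)\ne0$.

For (b), tensoring (10) with $M$ gives $M\mid Ce\otimes_DeM$. By the Krull–Schmidt theorem, $M\mid Ce\otimes_DX$ for an indecomposable summand $X$ of the $\mathcal OD$-bimodule $eM$. As $t(M)>0$, (1) shows that $X$ is invertible. The $C$-$\mathcal OD$-bimodule $Ce$ is indecomposable because $e$ is primitive in $C^D$. Hence so is $Ce\otimes_DX$, and (b) follows. $\square$

**Proposition 4.** *The algebra $B$ is Morita equivalent to a $D$-separable interior $D$-algebra $B'$ such that $(B')^D$ is local, every element of $E$ is induced by a unit of $B'$, and*
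$$B'\cong\bigoplus_{\varphi\in E}X(D,\varphi)\ \oplus\ F \tag{11}$$
*for a free $\mathcal OD$-bimodule $F$. Moreover, $B$ is Morita equivalent to $jBj$ for every local idempotent $j$ of $B$.*

*Proof.* Take $S$ and $\tilde A$ from Proposition 1, and put $\tilde B=S\otimes B$. The algebra $\tilde A$ is graded by $P/D$, with components $\tilde A_u=S\otimes Bu$. The identity component is $\tilde B$, and it contains the image of $D$.

**Step 1. Lemma 3 applies to $B$ and to $\tilde B$.** Both are admissible, being summands of $A$ and $\tilde A$. We have $\tilde B(D)\cong B(D)\ne0$, because $\operatorname{Br}_D(1)\ne0$ in $A(D)$.

The group $P$ permutes the primitive idempotents of $Z(B)$. It does so transitively, since $A^P$ is local. So $1$ is a relative trace from the stabiliser of one of them. Since $A(P)\neq0$, that stabiliser is $P$. Hence $Z(\tilde B)\cong Z(B)$ is local.

From $A\cong B\otimes_D\mathcal OP$ we obtain a decomposition of $B$-bimodules
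$$A\otimes_PA\cong\bigoplus_{uD\in P/D}B\otimes_DBu ,$$
and $\mu$ maps $B\otimes_DBu$ into $Bu$. So the component $\sum_\nu x_\nu\otimes y_\nu\in B\otimes_DB$ of a separability element of $A$ is a separability element of $B$.

Let $m_{rs}$ $(1\le r,s\le n)$ be matrix units of $S$. For all $a\in S$ we have
$$\sum_{r,s} m_{rs}a\otimes m_{sr}=\sum_{r,s} m_{rs}\otimes am_{sr},\qquad \sum_{r,s} am_{rs}\otimes m_{sr}=\sum_{r,s} m_{rs}\otimes m_{sr}a .$$
By the first identity,
$$x\otimes y\longmapsto \frac1n\sum_{r,s}(m_{rs}\otimes x)\otimes(m_{sr}\otimes y)$$
is a well-defined map of $B$-bimodules $B\otimes_DB\to\tilde B\otimes_D\tilde B$. By the second, its image commutes with $S$. Since $\sum_{r,s} m_{rs}m_{sr}=n$, it sends $\sum_\nu x_\nu\otimes y_\nu$ to a separability element of $\tilde B$.

**Step 2. The Morita equivalences.** Let $e_0\in B$ and $e\in\tilde B$ be idempotents given by Lemma 3. For a local idempotent $j$ of $B$, Lemma 3(b) gives $Bj\cong Be_0$ as left $B$-modules. So $BjB=Be_0B=B$, which proves the last assertion.

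Put $B'=e\tilde Be$ and $A'=e\tilde Ae$. By Lemma 3(a), $B'$ is $D$-separable and Morita equivalent to $\tilde B$, hence to $B$. The algebra $(A')^D$ is graded by $P/D$, and its identity component $(B')^D$ is local. By Lemma 2, $(A')^D$ is local. Also $\tilde B(D)$ is a summand of $\tilde A(D)$. So $e$ is a local idempotent of $\tilde A$, and Proposition 1 applies to $A'$.

**Step 3. Counting.** For $u\in P$, let $\varphi\in N$ be conjugation by $u$, and put $w=s_\varphi\otimes u$. This unit normalises $\tilde B$ and induces $\varphi$, and $\tilde A_ue=w\tilde Be$. So $\tilde A_ue$, like $\tilde Be$, is an indecomposable $\tilde B$-$\mathcal OD$-bimodule that is admissible with $t>0$.

Lemma 3(b) gives $\tilde A_ue\cong\tilde Be\otimes_DX$ with $X$ invertible. Multiplying by $e$ on the left gives $e\tilde A_ue\cong B'\otimes_DX$. So each of the $|P:D|$ components of $A'$ has exactly $t(B')$ invertible summands. By Proposition 1(c), $B'$ is the sum of $|E|$ invertible bimodules and a free bimodule.

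**Step 4. Units.** Let $\varphi\in E$. By Proposition 1(b), some unit $a$ of $A'$ induces $\varphi$. Its homogeneous components satisfy $a_ud=\varphi(d)a_u$ for $d\in D$. So the elements $a^{-1}a_u$ lie in the local ring $(A')^D$. Their sum is $1$, so some $a_u$ is a unit, and it induces $\varphi$.

Choose $q>0$ with $q\equiv0\pmod{|P|}$ and $q\equiv1\pmod{|E|}$. Then $a_u^{\,q}$ is a unit of $B'$ inducing $\varphi$.

Since $B'(D)\ne0$, we have $X(D,1)\mid B'$. By (U1), $X(D,\varphi)\mid B'$ for every $\varphi\in E$. These account for all $|E|$ invertible summands, which proves (11). $\square$

## 5. Proof of the Theorem

By Proposition 4, it suffices to construct a stable equivalence of Morita type between $B'$ and $\mathcal OL$.

**A homomorphism $\mathcal OL\to B'$.** The units of $B'$ that induce elements of $E$ form an extension of $E$ by the unit group of $(B')^D$. Put $J=J((B')^D)$. Modulo $1+J$, this is a central extension of $E$ by $k^\times$, and it splits by (F5).

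The groups $(1+J^m)/(1+J^{m+1})$ are $k$-vector spaces, and $p\nmid|E|$. So the splitting lifts successively modulo each $1+J^m$. By completeness, the extension itself splits. This gives a homomorphism of interior $D$-algebras
$$\iota:\mathcal OL\to B'.$$

**It is injective with projective cokernel.** We have $\mathcal OL=\bigoplus_{\varphi\in E}\mathcal OD\varphi$, with $\mathcal OD\varphi\cong X(D,\varphi)$. Let
$$\theta:\bigoplus_{\varphi\in E}\mathcal OD\varphi\longrightarrow\bigoplus_{\varphi\in E}X(D,\varphi)$$
be $\iota$ followed by the projection along $F$ in (11).

By (11), $B'(D)$ is free of rank one as a left $kD$-module. So the algebra map $kD\to B'(D)$ induced by $\iota$ is injective, and hence bijective. Multiplying by $\varphi\in E$, we see that $\iota$ induces a bijection between the Brauer quotients at $\Delta_\varphi D$.

This bijection is the reduction of the diagonal entry $\mathcal OD\varphi\to X(D,\varphi)$ of $\theta$. So the diagonal entries of $\theta$ are isomorphisms. The other entries are maps between non-isomorphic indecomposable modules, so they lie in the radical. Hence $\theta$ is an isomorphism.

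Thus $\iota$ is injective, and its cokernel $Y$ is an $\mathcal O(L\times L)$-lattice whose restriction to the Sylow $p$-subgroup $D\times D$ is isomorphic to $F$. So $Y$ is projective, and
$$B'=\mathcal OL\oplus Y\quad\text{as $\mathcal OL$-bimodules}. \tag{12}$$
In particular $B'$ is projective as a left and as a right $\mathcal OL$-module.

**The stable equivalence.** Since $B'$ is $D$-separable, the multiplication map $B'\otimes_LB'\to B'$ splits. If $K$ is its kernel, then
$$B'\otimes_LB'\cong B'\oplus K\quad\text{as $B'$-bimodules}. \tag{13}$$
Multiplication maps the summand $B'\otimes_L\mathcal OL$ isomorphically onto $B'$. So by (12), $K\cong B'\otimes_LY$ as a $B'$-$\mathcal OL$-bimodule, and this bimodule is projective. Therefore $K\otimes_LB'$ is a projective $B'$-bimodule. Applying $K\otimes_{B'}-$ to (13) gives $K\mid K\otimes_LB'$, so $K$ is a projective $B'$-bimodule.

By (12) and (13), the bimodules ${}_{B'}B'_{\mathcal OL}$ and ${}_{\mathcal OL}B'_{B'}$ induce a stable equivalence of Morita type between $B'$ and $\mathcal OL$. $\blacksquare$
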